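\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}

\begin{document}
\title[A short proof of partial desingularization]{A short proof of partial desingularization\\ by smooth blowings-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belotto da Silva, Bierstone and Ronzon Lavie proved that an algebraic or analytic variety of dimension at most four, in characteristic zero, can be transformed by admissible blowings-up avoiding its normal crossings points into a variety whose singularities belong to an explicit finite list and have smooth normalization. The same holds in every dimension if only the normal crossings of order at most three are to be avoided. We give a short proof of both statements, including their versions for pairs. Classical resolution of singularities is used only through its statements, and a single descending induction replaces the computations for individual singularities.
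\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this article is to give a short proof of the main theorems of \cite{BBR}. They concern the following question, which goes back to Koll\'ar \cite{Kol}. How far can the singularities of a variety be simplified by blowings-up that leave its normal crossings points untouched? Some other singularities must survive. For example, the two branches of the surface $z^2=wx^2$ are exchanged along a loop around $0$ in the $w$-axis, and this prevents the removal of the pinch point at $0$.

\begin{definitions}\label{def:pair}
A \emph{variety} is a reduced scheme of finite type over an algebraically closed field of characteristic zero, or a reduced complex-analytic space. Points are closed points. \emph{Local} refers to the \'etale or the classical topology, respectively, and $\cO$ denotes the corresponding Henselian local ring. A variety $X$ is a \emph{hypersurface} at $a$ if it is locally given by one equation in a smooth variety $Z$. The order of the equation is denoted $\ord_aX$.

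A \emph{pair} $(X,E)$ is a variety with a finite ordered list $E$ of effective Cartier divisors, its \emph{members}. The pair is \emph{normal crossings} (nc) of order $k$ at $a$, or $\nc(k)$, if there are local coordinates $(x,u)$ on $Z$ such that $X=\{x_1\cdots x_k=0\}$ and the members through $a$ are cut out by distinct coordinates $u_l$. We say that $E$ is \emph{snc} if the pair is $\nc(1)$.

A smooth subvariety $C\subset X$ is \emph{snc with $E$} if, on each component of $C$, the members not containing that component restrict to an snc list. The blowing-up of such a centre is \emph{admissible} if the Hilbert--Samuel function of $X$ (for a hypersurface, the order) is locally constant on $C$. To transform $E$, we pull back each member and subtract the exceptional divisor over the components of $C$ that it contains. We then add the exceptional divisor as a last member.
\end{definitions}

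The main examples are $E=\emptyset$, and the restriction to $X\subset Z$ of an snc divisor on a smooth variety $Z$ containing no component of $X$. In these cases, admissibility and transforms have their usual meaning.

\subsection{Minimal singularities}
For $1\le j\le k$, put
\begin{equation}\label{eq:R}
R_{k,j}(w,x_0,\ldots,x_{j-1}):=\prod_{v^k=w}\bigl(x_0+x_1v+\cdots+x_{j-1}v^{j-1}+v^j\bigr),
\end{equation}
where the term $v^j$ is omitted if $j=k$. The polynomial $R_{k,k}$ is the determinant of the circulant matrix with first row $(w^{i/k}x_i)_{0\le i<k}$. It defines the \emph{circulant singularity} $\cp(k)$ of \cite{BBR}. In particular, $\cp(1)$ is smooth and $\cp(2)$ is the pinch point.

\begin{definition}\label{def:min}
A pair has a \emph{minimal singularity} of \emph{degree} $\sum_h k_h$ at $a$ if, in local coordinates $w$, $x=(x_{hi})$, $u=(u_l)$ centred at $a$, the variety $X$ is given by
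\begin{equation}\label{eq:min}
\prod_h R_{k_h,j_h}(w,x_{h0},\ldots,x_{h,j_h-1})=0,\qquad 1\le j_h\le k_h,
\end{equation}
and the members of $E$ through $a$ are cut out by $w$ and by distinct coordinates $u_l$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(X,E)$ be a pair and let $p\ge1$. Assume that $\dim X\le4$ or that $p\le3$. Then there is a finite sequence of admissible blowings-up, each an isomorphism over the nc points of $(X,E)$ of order $\le p$, after which every point is either nc of order $\le p$ or a minimal singularity of degree $\le\min\{p,\dim X\}$. The resulting variety has smooth normalization.
\end{theorem}

In the analytic case, here and below, we work over a neighbourhood of a given compact set, and shrink the neighbourhood as needed.

Taking $p=5$ or $p=3$, we get Theorems 1.7 and 1.8 of \cite{BBR}, as well as Theorems 6.1, 6.2 and 6.14 there, on pairs. (We use the numbering of the arXiv version.)

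\begin{example}\label{ex:list}
For $\dim X\le 4$, the singularities of the final variety, other than normal crossings, are
\begin{gather*}
R_{2,2},\quad yR_{2,2},\quad yy'R_{2,2},\qquad R_{3,3},\quad R_{3,2},\quad yR_{3,3},\quad yR_{3,2},\\
R_{2,2}R_{2,2},\quad R_{2,1}R_{2,2},\quad R_{2,1}R_{2,1},\qquad R_{4,4},\quad R_{4,3},\quad R_{4,2},
\end{gather*}
where the factors of a product share only the variable $w$. This is the list of \cite{BBR}. The three neighbours of $\cp(4)$ labelled (2), ($2'$) and (3) there are all isomorphic to $R_{4,2}$, by Lemma \ref{lem:weier}.
\end{example}

\subsection{Earlier work}
Surfaces and threefolds were treated in \cite{BMmin} and \cite{BLM}, and dimension four in \cite{BBR}; see also \cite{RL}. The splitting and normal form theorems of \cite{BBR} were extended to all dimensions by Belotto da Silva and Bierstone \cite{BB}. With weighted blowings-up, one can reach a normal crossings stack in any dimension \cite{AT}, \cite{BBB}, \cite{BB}, \cite{Wl}. Some of these arguments are very short, but they do not provide smooth admissible blowings-up leading to the list above. For that, the only proof we know of is the one in \cite{BBR}, \cite{RL}. It relies on the desingularization invariant, and on separate chart computations for the various singularities, with nine blowings-up for $\cp(4)$.

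\subsection{Approach to the proof}
We keep the plan of \cite{BBR}. Along the closure $S$ of the nc points of highest order, we \emph{split} the equation of $X$ and \emph{clean} it to get circulant normal form (Section \ref{sec:lim}). We then create a distinguished exceptional divisor $D$, \emph{move away} from it all singularities that are not minimal, and continue by induction outside $S\cup D$ (Section \ref{sec:alg}). The idea of cleaning comes from \cite{BMmin}.

The main simplification is in moving away. Let $K_j$ be the set of points of $D$ where $X$ has order $\ge j$. It turns out that $X$ is minimal along $D$ as soon as no component of any $K_j$ lies in another member of $E$, and such components can be removed by descending induction on $j$. This works for all products of circulant singularities at once, and uses the same elementary cleaning lemma as the normal form.

The results of Section \ref{sec:lim} are essentially known from \cite{BBR} and \cite{BB}. We prove them directly, using Abhyankar's lemma and Gaussian elimination. No result of those two articles is used in the proof.

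\section{Circulant singularities and their neighbours}\label{sec:circ}

\begin{lemma}\label{lem:basic}
A minimal singularity has smooth normalization. At the points where $w\ne0$, the pair is nc of order $\le\sum j_h$. If $j_h=k_h$ for all $h$, this bound is attained only where $x=0$.
\end{lemma}

\begin{proof}
Let $P(v)$ be the polynomial in parentheses in \eqref{eq:R}. The hypersurface $\{P=0\}$ in $(v,x)$-space is smooth, and $(v,x)\mapsto(v^k,x)$ maps it finitely onto $\{R_{k,j}=0\}$. This map is generically injective, since the $k$ factors in \eqref{eq:R} define distinct hypersurfaces. So it is the normalization. The normalization of \eqref{eq:min} is the disjoint union of those of its factors.

At a point where $w\ne0$, at most $j$ factors in \eqref{eq:R} vanish. Their $x$-gradients $(1,v,\ldots,v^{j-1})$ correspond to distinct values of $v$, and are therefore linearly independent. The remaining assertions follow.
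\end{proof}

\begin{lemma}\label{lem:weier}
Let $P=\sum_{i<k}c_iv^i\in\cO[v]$ and $0<j<k$. Suppose that $w,c_0,\ldots,c_{j-1}$ are nonunits of $\cO$ and that $c_j$ is a unit. Then $\prod_{v^k=w}P(v)$ is a unit times $R_{k,j}(w,y_0,\ldots,y_{j-1})$, where the $y_i$ generate the ideal $(c_0,\ldots,c_{j-1})$.
\end{lemma}

\begin{proof}
By Hensel's lemma, $P=(y_0+\cdots+y_{j-1}v^{j-1}+v^j)\,U(v)$, where $U\in\cO[v]$ and $U(0)$ is a unit. Then $\prod_{v^k=w}U(v)$ is a unit. Comparing coefficients modulo $v^j$ shows that $(c_i)_{i<j}$ and $(y_i)_{i<j}$ differ by an invertible triangular matrix.
\end{proof}

\section{Resolution of singularities and cleaning}\label{sec:res}

We use the same letter for an object and its successive transforms. Recall that an admissible blowing-up of a hypersurface does not increase its order.

\subsection{Remarks on pairs}\label{subsec:pairs}
Every pair is locally induced by an snc divisor on a smooth variety $Z\supset X$: use the graph of local equations of the members. Two such embeddings of the same dimension are locally isomorphic, by an isomorphism which is the identity on $X$. Indeed, lift adapted coordinates from one embedding to the other, taking equations of members to equations of members, and correct the remaining lifts by elements of the ideal of $X$ until the differentials are independent. So constructions made in local embeddings glue on $X$, provided that they are functorial for local isomorphisms.

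The non-nc points of a pair form a closed algebraic or analytic subset. This is clear in the algebraic case. In the analytic case, let $\nu:Y\to X$ be the normalization. The non-nc locus consists of the non-hypersurface points, the images of the points where $Y$ is singular or $\nu$ is not an immersion, and the images of the following closed analytic sets, for $m\ge1$. Take the locus where the $m$-fold fibre product of $Y$ over $X$ fails to be smooth of dimension $\dim Y+1-m$ with $E$ pulling back to an snc list, and discard its components lying in a diagonal.

\subsection{Recall on desingularization}
We need two classical theorems \cite{Hiro}, \cite{BMinv}, \cite{BMfunct}. Both hold in the algebraic and analytic categories, functorially for local isomorphisms, and so they pass from embedded varieties to pairs.

\begin{theorem}[{\cite{BMinv}, \cite[\S1.3]{BMfunct}}]\label{thm:HS}
Let $(X,E)$ be a pair and $p\ge1$. There is a finite sequence of admissible blowings-up after which $X$ is everywhere a hypersurface of order $\le p$, and whose centres contain no point where this already holds.
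\end{theorem}

This is the usual reduction of the Hilbert--Samuel function, applied to its values other than those of hypersurfaces of order $\le p$.

A \emph{marked ideal} $(\cI,d)$ on a smooth variety is a coherent ideal, nonzero on every component, with a positive integer. Its \emph{cosupport} is $\{\ord\cI\ge d\}$. When a smooth centre in the cosupport is blown up, $\cI$ is pulled back and divided by the $d$th power of the exceptional ideal.

\begin{theorem}[{\cite[Thm.\,1.3]{BMfunct}}]\label{thm:marked}
Let $(\cI,d)$ be a marked ideal on a smooth variety $Z$, and let $E$ be snc on $Z$. There is a finite sequence of blowings-up, with smooth centres snc with $E$ and contained in the successive cosupports, after which the cosupport is empty.
\end{theorem}

For $d=1$, we say that the sequence \emph{principalizes} $\cI$: the total transform of $\cI$ becomes a monomial in the new members. In this case $E$ need not be snc, since we can apply the theorem to the ideal of the subspace $V(\cI)$ in local embeddings of the pair $(Z,E)$.

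\begin{remark}\label{rem:comb}
Let $y_1,\ldots,y_m$ be part of a coordinate system. A sequence of blowings-up is \emph{combinatorial} in $y$ if each centre is locally an intersection of components of the total transform of $\{y_1\cdots y_m=0\}$. Suppose that $\cI$ is generated by monomials in $y$, and that the members of $E$ are distinct hyperplanes $\{y_i=0\}$. Then the sequence of Theorem \ref{thm:marked} is combinatorial. Indeed, by functoriality, it comes from affine space, where its centres are invariant under rescaling the $y_i$ and translating the other coordinates.
\end{remark}

Statements like the following are well known \cite{Sz}, \cite[\S12]{BMinv}, \cite{BV}, \cite{Tem}. We give a proof because we need every centre to be snc with $E$. The language of pairs and the idea of restricting to a member are borrowed from \cite{Tem}.

\begin{lemma}\label{lem:snc}
Let $(S,E)$ be a pair. We can make $S$ smooth and $E$ snc by finitely many blowings-up, with smooth centres snc with $E$ and lying over the points where this fails.
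\end{lemma}

\begin{proof}
We use induction on $\dim S$. By Theorem \ref{thm:HS}, we can assume that $S$ is smooth. The members created from now on form an snc list. So it is enough to take each of the present members $H$ in turn, and make $E$ snc at all points of $H$ by blowing up over the non-snc locus $B$. Write $E-H$ for the list with $H$ omitted.

Principalize the ideal of $B$, so that the preimage of $B$ is a union of members of $E-H$. Write $H=Y+R$, where $R$ is the part of $H$ lying over $B$. Then $Y$ is reduced, and we apply the inductive hypothesis to $(Y,(E-H)|_Y)$. The centres lie over $B$, and they are snc with $E$ because they lie in $H$. Any new components of $H$ are included in $R$. Now $Y$ and $E-H$ together are snc along $Y$, and near $Y$ the ideal $\cI_R$ of $R$ is a monomial in $E-H$.

Principalize $\cI_R$, using the list $E-H$. The centres lie in $R\subset H$, so they are snc with $E$. By Remark \ref{rem:comb}, they are intersections of members of $E-H$ near $Y$. Hence $Y$ and $E-H$ remain snc along $Y$, and $H=Y+R$ throughout, where $R$ is defined by the transform of $(\cI_R,1)$. At the end, $H=Y$.
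\end{proof}

\subsection{Cleaning}\label{subsec:clean}
Fix $j\ge1$. Let $K$ denote either the set of points where $X$ has order $\ge j$, or the intersection of this set with a given member of $E$. After a blowing-up, $K$ is defined by the same rule. Let $Q\subset K$ be smooth and locally closed. Let $G\subset Q$ be a smooth connected divisor, closed in $X$, along which $X$ is a hypersurface of order $j$. We extend the order to fractional powers of coordinates by $\ord_b t^{d}=d\cdot\ord_b t$.

\begin{definition}\label{def:mon}
We say that $K$ is \emph{monomial along $G$} if, at each point of $G$, there are coordinates $(t,x,u)$ of a hypersurface embedding, with $t=(t_1,\ldots,t_r)$, and there are exponents $d_i=(d_{i1},\ldots,d_{ir})\in\IQ_{\ge0}^r$ and rational weights $0<\omega_i\le1$, with the following properties.
\begin{enumerate}
\item The members of $E$ are distinct coordinate hyperplanes, $Q=\{x=0\}$, $G=\{t_1=x=0\}$, and near $Q$
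\begin{equation}\label{eq:mon}
K=\{b:\ \ord_b(t^{d_i}x_i)\ge\omega_i\ \text{ for all } i\}.
\end{equation}
\item Formula \eqref{eq:mon} persists under successive blowings-up with centres of the form $\{t_1=0,\ x_i=0\text{ for } i\in I\}\subset K$. Here we pass to the $t_1$-chart, which contains $Q$, and replace $d_{i1}$ by $d_{i1}-\omega_i+1$ if $i\in I$, and by $d_{i1}-\omega_i$ otherwise.
\end{enumerate}
\end{definition}

\begin{lemma}[cleaning]\label{lem:clean}
Suppose that $K$ is monomial along $G$. For every large enough $N$, there is a sequence of $N$ admissible blowings-up, with centres in $K$ lying over $G$, which replaces each $d_{i1}$ by the fractional part of $d_{i1}-N\omega_i$. The sequence is combinatorial in $(t_1,x)$, and is of the form \textup{(2)} near $Q$.
\end{lemma}

\begin{proof}
We first blow up $G$, as in \cite[Rmk.\,4.5]{BBR}. At each later step, let $H$ be the most recent exceptional divisor, and identify $G$ with $Q\cap H$. Put $I=\{i: d_{i1}<\omega_i\}$. Over a coordinate neighbourhood in which $G$ is connected, let $C$ be the intersection of $H$ with the strict transforms of the hyperplanes $\{x_i=0\}$, $i\in I$.

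The preceding blowings-up are toric in $(t_1,x)$, so $C$ is the product of $G$ with an orbit closure. It is thus smooth, irreducible and snc with $E$. By \eqref{eq:mon}, $C=K\cap H$ near a general point of $G$. Therefore $C$ is the unique irreducible component of $K\cap H$ containing $G$, and the local centres glue. The order of $X$ on $C$ is $\ge j$ because $C\subset K$, and $\le j$ because $C$ lies over $G$. So the blowing-up of $C$ is admissible.

This blowing-up subtracts $\omega_i$ from $d_{i1}$, and adds $1$ exactly when the result would be negative. Hence $d_{i1}$ eventually enters $[0,1)$ and stays there. Finitely many coordinate neighbourhoods cover $G$, so one bound on $N$ suffices.
\end{proof}

\section{Limits of $k$-fold normal crossings}\label{sec:lim}

In this section, $X$ is everywhere a hypersurface of order $\le k$, where $k\ge2$, and $S$ is the closure of the set of $\nc(k)$ points of $(X,E)$.

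\begin{theorem}[circulant normal form]\label{thm:normal}
Assume that $k\le3$ or $\dim S\le1$. After finitely many admissible blowings-up over the non-nc locus, $S$ is smooth and contains a smooth, possibly empty, divisor $T$ with the following properties. The pair is $\nc(k)$ on $S\setminus T$. At each point of $T$ it has a minimal singularity of degree $k$, with $j_h=k_h$ for all $h$, $S=\{x=0\}$ and $T=\{w=x=0\}$.
\end{theorem}

By semicontinuity, $X$ has order $k$ along all strict transforms of $S$, so every smooth centre in $S$ that is snc with $E$ is admissible. Apply Lemma \ref{lem:snc} to $(S,E|_S)$, and then principalize on $S$ the ideal of the preimage of the non-nc locus. Now $S$ is smooth, $E|_S$ is snc, and this preimage is a union $F$ of members of $E|_S$. All further centres will lie over $F$, and $F$ will also denote its own preimage in $S$.

At a point of $S$, write $X=\{f=0\}$ in coordinates $(t,u,x)$ such that
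\[
S=\{x_1=\cdots=x_k=0\},\qquad F=S\cap\{\tau=0\},\quad \tau:=t_1\cdots t_r,
\]
and the members of $E$ are given by the $t_l$ and some of the $u_l$. Then $f\in(x)^k$. A \emph{dilatation} consists of blowing up each component of $F$ once. Near $S$, it substitutes $\tau x$ for $x$ and divides $f$ by $\tau^k$.

Put $q=k!$. Let $\Gamma=\mu_q^r$ be the Galois group of $\cO[t^{1/q}]=\cO[t_1^{1/q},\ldots,t_r^{1/q}]$ over $\cO$.

\subsection{Splitting}

\begin{lemma}[{cf.\ \cite[Thm.\,1.1]{BB}}]\label{lem:split}
After finitely many dilatations, $X$ has at every point of $S$ an equation
\begin{equation}\label{eq:split}
f=\ell_1\cdots\ell_k,\qquad \ell_i\in(x)\,\cO[t^{1/q}],
\end{equation}
whose factors are permuted by $\Gamma$.
\end{lemma}

\begin{proof}
After a linear change of $x=(x',z)$, we can take $f$ to be a Weierstrass polynomial of degree $k$ in $z$, with $f(t,u,0,z)=z^k$. The normalization of $\{f=0\}$ is finite over the $(t,u,x')$-space. Let $W$ be the closed set over which it is not \'etale. Since $f$ is reduced, it splits locally into linear factors precisely at the points outside $W$. At a point of $S\setminus F$, $X$ has $k$ smooth branches, all transverse to the $z$-axis. Hence $W\cap S\subset F$.

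By the Nullstellensatz, there is a function $g$ vanishing on $W$ with $g\equiv\tau^N$ modulo $(x')$, for some $N$. After $N$ or more dilatations, $g$ becomes $\tau^N$ times a unit. The new polynomial $f$ therefore splits locally wherever $\tau\ne0$, and its normalization is \'etale there.

Abhyankar's lemma \cite[Exp.\,XIII, \S5]{SGA} says that a finite \'etale cover of the complement of $\{\tau=0\}$ in a smooth germ becomes trivial on adjoining suitable roots of the $t_l$. (In the analytic case, this holds because the local fundamental group is $\IZ^r$.) There are $k$ sheets, so roots of order $q$ suffice. The roots of $f$ are integral over $\cO$, so they lie in $\cO[t^{1/q}]$, and they vanish where $x'=0$. Finally, $g$ serves in a neighbourhood of the given point, so one $N$ serves on all of $S$.
\end{proof}

Write $\ell=\Lambda x$ modulo $(x)^2$, where $\Lambda$ is a $k\times k$ matrix over $\cO_S[t^{1/q}]$. It is invertible off $F$. Its rows vanish nowhere, because $f$ has order exactly $k$ on $S$.

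Suppose that we blow up a smooth centre in $F$, snc with $E$, and let $e$ be an equation of the exceptional divisor at a point of $S$. Then the $x_i/e$ generate the ideal of $S$, and each old $t_l$ is a unit times a monomial in the new ones. So \eqref{eq:split} persists with factors $\ell_i/e$, and $\Lambda$ is replaced by its pull-back.

\subsection{Minors and ramification}

\begin{lemma}\label{lem:minors}
After blowings-up with centres in $F$, the ideal $I_s$ of $s\times s$ minors of $\Lambda$ is generated by a monomial in $t^{1/q}$, for each $s$ and at every point of $S$.
\end{lemma}

\begin{proof}
The rows of $\Lambda$ are the linear factors of the class of $f$ modulo $(x)^{k+1}$, so they are determined up to order and units. The ideals $\cB_s:=I_s^q\cap\cO_S$ therefore glue to coherent ideals on $S$, trivial off $F$. Principalize their product, so that each $\cB_s$ pulls back to an ideal $(t^\beta)$.

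Since $I_s$ is $\Gamma$-stable, it is generated by eigenvectors $m$ of $\Gamma$, and these satisfy $m^q\in\cB_s$. After pulling back, $t^{\beta/q}$ divides every $m$, while $t^\beta\in I_s^q$. Hence $I_s=(t^{\beta/q})$.
\end{proof}

This property persists under further blowings-up in $F$. Fix a primitive $q$th root of unity, and let $g_l$ be the permutation of the $\ell_i$ obtained on multiplying $t_l^{1/q}$ by it. Up to simultaneous conjugation, these \emph{monodromies} are locally constant along the components of $F$ and their intersections. A component is \emph{ramified} if its monodromy is nontrivial.

\begin{lemma}\label{lem:sep}
If $k\le3$ or $\dim S\le1$, then blowings-up with centres in $F$ make the ramified components pairwise disjoint.
\end{lemma}

\begin{proof}
There is nothing to prove if $\dim S\le1$. A \emph{crossing} is a connected component of the intersection of two ramified components, say with monodromies $g,g'$. Blowing it up separates the two components there, and creates one with monodromy $gg'$. If $gg'=1$, the number of crossings drops by one.

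So suppose that no crossing has $gg'=1$. The permutations $g,g'$ commute and $k\le3$, so at every crossing $g=g'$ is a $3$-cycle. Blow up one crossing. The new component has monodromy $g^2=g^{-1}$, inverse to that of every ramified component it meets. Remove the new crossings as before. The total number has again dropped by one.
\end{proof}

\subsection{Circulant normal form}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Apply the three lemmas above, and let $T$ be the union of the ramified components.

\smallskip\noindent\emph{Linearization.}
Choose $N$ so that $\tau^N\Lambda^{-1}$ is regular. After $N$ dilatations,
\[
\ell=\Lambda x+\tau^NO(x^2)=\Lambda y,\qquad y=x+O(x^2).
\]
The group $\Gamma$ permutes the entries of $\ell$ and the rows of $\Lambda$ in the same way, so $y$ is invariant. We take $y$ as the new coordinates $x$. Thus $\ell=\Lambda x$.

\smallskip\noindent\emph{Diagonalization.}
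Since $\Gamma$ is abelian, a constant invertible matrix takes the $\ell_i$ to linear forms that are eigenvectors of $\Gamma$. One of their coefficients generates $I_1=(t^{d_1})$. The form containing it, divided by $t^{d_1}$, is an eigenvector with a unit coefficient, and is therefore invariant. After a linear change of $x$ over $\cO_S$, this form is $t^{d_1}x_1$. Subtract multiples of it to eliminate $x_1$ from the other forms. These remain eigenvectors, and the $s\times s$ minors of their matrix generate $t^{-d_1}I_{s+1}$. So we can repeat the argument, and we obtain an equality of ideals
\begin{equation}\label{eq:diag}
(\ell_1,\ldots,\ell_k)=(t^{d_1}x_1,\ldots,t^{d_k}x_k),\qquad d_i\in\tfrac1q\IN^r.
\end{equation}

\smallskip\noindent\emph{Cleaning.}
The rows of $\Lambda$ vanish nowhere, so each $\ell_i$ has order $\le1$ near $S$. Hence $f$ has order $k$ exactly where all $\ell_i$ have order $\ge1$. By \eqref{eq:diag}, the locus $K$ of order $k$ is given by \eqref{eq:mon}, with $Q=S$ and all $\omega_i=1$. A blowing-up as in Definition \ref{def:mon}(2) divides every $\ell_i$ by $t_1$. It preserves \eqref{eq:split} and \eqref{eq:diag}, with the prescribed change of exponents, and $f$ still has order $k$ on $S$. So $K$ is monomial along each component of $F$. Applying Lemma \ref{lem:clean} to each in turn, we get \eqref{eq:diag} with all $d_i\in[0,1)^r$.

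\smallskip\noindent\emph{Conclusion.}
The ring $\cO[t^{1/q}]$ is free over $\cO$ on the monomials $t^d$ with $d\in[0,1)^r\cap\frac1q\IN^r$. Let $J\subset(x)$ be the ideal of $\cO$ generated by the coefficients of the $\ell_i$ in this basis. By \eqref{eq:diag}, $t^{d_i}x_i\in J\cO[t^{1/q}]$, so $J=(x)$.

Off $T$, the $\ell_i$ lie in $\cO$. They generate $(x)$, so the pair is $\nc(k)$. At a point of $T$, only one coordinate $w=t_l$ has nontrivial monodromy. A cycle of length $k_h$ of this permutation consists of the conjugates of an element $\sum_{i<k_h}c_{hi}w^{i/k_h}$, with $c_{hi}\in\cO$. The $k$ functions $c_{hi}$ generate $J=(x)$, so they can replace the coordinates $x$, and $f=\prod_hR_{k_h,k_h}(w,c_{h0},\ldots,c_{h,k_h-1})$.
\end{proof}

\section{Partial desingularization algorithm}\label{sec:alg}

\subsection{Moving away}
The following theorem has no restriction on $k$ or on $\dim X$.

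\begin{theorem}\label{thm:move}
Let $T\subset S\subset X$ be smooth closed subvarieties. Suppose that, at each point of $T$, the pair has a minimal singularity of degree $k$, with $j_h=k_h$ for all $h$, $S=\{x=0\}$ and $T=\{w=x=0\}$. Blow up $T$, and let $D$ be the exceptional divisor. After finitely many admissible blowings-up with centres in the transforms of $D$, every point of $X\cap D$ is a minimal singularity of degree $\le k$, with $D=\{w=0\}$. Moreover, $\sum j_h=k$ only at points of $S$, and there $S=\{x=0\}$.
\end{theorem}

\begin{proof}
We work over the given coordinate neighbourhoods of points of $T$. Every centre will be independent of the choice of coordinates, and will be combinatorial in $w$, $x$ and those $u_l$ that define members of $E$. Steps 1 and 2 apply at any stage of such a sequence.

\medskip\noindent\emph{Step 1. The order of $X$ on $D$.}
Let $b\in D$. We now write $w$ for an equation of $D$, and $t=(t_1,\ldots,t_r)$ for equations of the other members through $b$. We write $x_{hi}$ for an equation of the strict transform of $\{x_{hi}=0\}$; it is a coordinate or a unit. These equations can be chosen so that the original $w$ and $x_{hi}$ pull back to $wt^\alpha$ and $wt^{\beta_{hi}}x_{hi}$, with $\alpha,\beta_{hi}\in\IN^r$. Let $d_{hi}$ be the vector $\beta_{hi}+i\alpha/k_h$, minus the componentwise minimum of these vectors over $i$. Then
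\begin{equation}\label{eq:cong}
d_{hi}\in\tfrac1{k_h}\IN^r,\qquad d_{hi}-d_{hi'}\equiv\frac{i-i'}{k_h}\,\alpha \pmod{\IZ^r}.
\end{equation}
This remains true for the index $k_h$ if we set $d_{h,k_h}:=d_{h0}$. Up to a monomial in $(w,t)$, the $h$th factor of \eqref{eq:min} pulls back to
\begin{equation}\label{eq:fh}
f_h=\prod_{v^{k_h}=w}\ \sum_{i<k_h}t^{d_{hi}}x_{hi}\,v^i .
\end{equation}
The terms of each sum have distinct exponents of $w$ modulo $\IZ$, so there is no cancellation among them. Therefore $f_h$ is divisible by neither $w$ nor any $t_l$, the product $f=\prod f_h$ is an equation of $X$, and
\begin{equation}\label{eq:ord}
\ord_bf_h=\min_{i<k_h}\,\bigl(i+k_h\ord_b(t^{d_{hi}}x_{hi})\bigr).
\end{equation}

This order is also that of a monomial ideal. At a point of $T$, in the original coordinates, put
\[
\cN:=\cO\cap\prod_h\bigl(w^{i/k_h}x_{hi}:\ i<k_h\bigr)^{k_h},
\]
where the product is formed in $\cO[w^{1/q}]$, $q=k!$. The factors in \eqref{eq:min} are the irreducible factors of the equation of $X$ in $\cO$. The $h$th ideal above is generated by the irreducible factors in $\cO[w^{1/q}]$ of the $h$th of these. So $\cN$ is independent of the coordinates. It is generated by monomials, and it contains $\prod_hw^{i_h}x_{hi_h}^{k_h}$ for every choice of the $i_h$. We transform $\cN$ by pulling it back and dividing by the same exceptional monomial as for $f$. By \eqref{eq:ord},
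\begin{equation}\label{eq:N}
\ord_b\cN=\ord_bX\qquad\text{for all } b\in D.
\end{equation}

\medskip\noindent\emph{Step 2. Clean points.}
For $b\in D$, let $j_h=j_h(b)$ be the least $i$ with $x_{hi}(b)\ne0$, or $k_h$ if there is none. By \eqref{eq:ord},
\begin{equation}\label{eq:lower}
\ord_bf_h\ge j_h,\quad\text{with equality if and only if } d_{h,j_h}=0.
\end{equation}
For $j\ge1$, put
\[
Q_j:=\Bigl\{b\in D:\ \sum_hj_h(b)\ge j\Bigr\}\ \subset\ K_j:=\{b\in D:\ \ord_bX\ge j\}.
\]
Call $b$ \emph{clean} if $d_{hi}=0$ for all $h$ and all $i\le j_h$. The clean points form an open subset of $D$, on which $K_j=Q_j$. This subset contains the points lying on no member other than $D$. Since $Q_j$ is locally a union of subspaces defined by $w$ and some of the $x_{hi}$, it is the closure of the set of points of $K_j$ lying on no other member. In particular, $Q_j$ is independent of the coordinates.

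\emph{A clean point of $X$ is a minimal singularity.} Indeed, if $j_h=0$, then $f_h$ is a unit, and if $j_h=k_h$, then $f_h=R_{k_h,k_h}$. If $0<j_h<k_h$, then $d_{h0}=d_{h1}=0$, so all $d_{hi}$ are integral, by \eqref{eq:cong}. Lemma \ref{lem:weier} then turns \eqref{eq:fh} into a unit times $R_{k_h,j_h}$, by a change of the coordinates $x_{hi}$, $i<j_h$. Finally, $\sum j_h=k$ means that all $x_{hi}$ vanish at $b$, and then they define $S$.

It is therefore enough to make all points of $K_1$ clean. We make those of $K_j$ clean by descending induction on $j$, starting from $K_{k+1}=\emptyset$. Assume that all points of $K_{j+1}$ are clean, so that $K_{j+1}=Q_{j+1}$. The centres below will lie over $K_j\setminus K_{j+1}$, so this assumption will persist.

\medskip\noindent\emph{Step 3. Cleaning along $Q_j$.}
Let $b\in Q_j\setminus Q_{j+1}$. Near $b$, the set $Q_j$ is the smooth subspace defined by $w$ and the $x_{hi}$ with $i<j_h$. For these indices, put
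\[
\omega_{hi}:=\frac{j_h-i}{k_h}\in(0,1].
\]
Since $\ord_bX=j$, equality holds in \eqref{eq:lower} for every $h$. So \eqref{eq:cong} gives
\begin{equation}\label{eq:cong2}
d_{hi}\equiv-\omega_{hi}\,\alpha\pmod{\IZ^r},\qquad i<j_h.
\end{equation}
Near $b$ we have $\ord f_h\le j_h$, so $X$ has order $j$ exactly where every $f_h$ has order $\ge j_h$. By \eqref{eq:ord}, near $b$,
\begin{equation}\label{eq:Kj}
K_j=\bigl\{\ord w\ge1,\ \ \ord(t^{d_{hi}}x_{hi})\ge\omega_{hi}\ \text{ for all $h$ and all } i<j_h\bigr\}.
\end{equation}

We claim that \emph{$b$ is clean if and only if $K_j=Q_j$ near $b$}. One implication was noted in Step 2. Conversely, if $K_j=Q_j$ near $b$, then every entry of $d_{hi}$ is $<\omega_{hi}$, by \eqref{eq:Kj}. Suppose that $j_h>0$, and take $i=j_h-1$. Then $\omega_{hi}=1/k_h$, which forces $d_{hi}=0$, and so $k_h$ divides $\alpha$, by \eqref{eq:cong2}. Thus all $d_{hi}$ with $i<j_h$ are integral with entries $<1$, and they vanish. This proves the claim.

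The non-clean points of $Q_j$ therefore form a closed set which is independent of the coordinates. It is disjoint from $Q_{j+1}$, and is locally a union of divisors $Q_j\cap\{t_l=0\}$. Let $G$ be one of its irreducible components. Then $G$ is a connected component of the intersection of $Q_j\setminus Q_{j+1}$ with a member of $E$, say $\{t_1=0\}$, so $G$ is smooth.

Formula \eqref{eq:Kj} has the form \eqref{eq:mon}, where $w$ is counted among the $x_i$, with exponent $0$ and weight $1$. Consider a blowing-up as in Definition \ref{def:mon}(2). It substitutes $t_1w$ for $w$, and each $f_h$ has order $j_h$ along its centre, so the sum in \eqref{eq:fh} is divided by $t_1^{j_h/k_h}$. Hence $t^{d_{hi}}x_{hi}$ is pulled back and divided by $t_1^{\omega_{hi}}$, as prescribed. The derivation of \eqref{eq:Kj} applies again after the blowing-up. So $K_j$ is monomial along $G$.

The entry $\alpha_1$ is constant on $G$, being the multiplicity of $\{t_1=0\}$ in the pull-back of the original member containing $T$. Apply Lemma \ref{lem:clean} with $N\equiv-\alpha_1\pmod q$. By \eqref{eq:cong2}, the first entry of each $d_{hi}$, $i<j_h$, becomes the fractional part of $-\omega_{hi}(\alpha_1+N)$, which is $0$. The other entries do not change. After treating each $G$ in turn, all points of $Q_j$ are clean.

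\medskip\noindent\emph{Step 4. Removing the rest of $K_j$.}
Now $K_j=Q_j$ near $Q_j$, so $K_j\setminus Q_j$ is closed, and $X$ has order exactly $j$ on it. Let $\cI_D$ be the ideal of $D$. By \eqref{eq:N}, $K_j$ is the cosupport of the marked ideal
\[
(\cN+\cI_D^{\,j},\ j).
\]
Apply Theorem \ref{thm:marked} to it, in the complement of $Q_j$. The local sequences glue by \S\ref{subsec:pairs}, and they are combinatorial by Remark \ref{rem:comb}. Each centre lies in $D$, and $X$ has order exactly $j$ on it. So the blowing-up is admissible, and the transform of the marked ideal is again $(\cN+\cI_D^{\,j},j)$, with cosupport $K_j$. At the end $K_j=Q_j$, and the induction is complete.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We argue by induction on $p$. By Theorem \ref{thm:HS}, we can assume that $X$ is everywhere a hypersurface of order $\le p$. If $p=1$, then $X$ is smooth, and Lemma \ref{lem:snc} gives the result.

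Let $p\ge2$, and let $S$ be the closure of the $\nc(p)$ locus. Either $p\le3$, or $\dim S\le\dim X+1-p\le1$. So we can apply Theorem \ref{thm:normal} with $k=p$, and then Theorem \ref{thm:move}. Note that $T=\emptyset$ unless $p\le\dim X$. Every point of the closed set $\Sigma:=S\cup(X\cap D)$ is now $\nc(p)$ or minimal of degree $\le\min\{p,\dim X\}$. By Lemma \ref{lem:basic} and the last assertion of Theorem \ref{thm:move}, there is a neighbourhood $U$ of $\Sigma$ such that the pair is nc of order $<p$ on $U\setminus\Sigma$.

Let $B$ be the set of points of $X\setminus\Sigma$ where the pair is not nc of order $<p$. It is disjoint from $U$, and hence closed in $X$. It contains no point over the original nc locus of order $\le p$, because the $\nc(p)$ points lie in $S$. Apply the inductive hypothesis to $X\setminus\Sigma$, with $p-1$ in place of $p$. (In the analytic case, use the part of $B$ over the given compact set.) The centres lie over $B$, so the blowings-up extend to $X$ by the identity near $\Sigma$. The resulting pair has only the required singularities, and smooth normalization follows from Lemma \ref{lem:basic}.
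\end{proof}

\subsection{Concluding remark}
The hypothesis on $p$ or $\dim X$ was used only in Lemma \ref{lem:sep}. For $k\ge4$, commuting monodromies can generate a noncyclic group, and this leads to the group-circulant singularities of \cite{BB}. The argument above does not settle \cite[Conjecture 1.5]{BBR} in that case.

\end{document}
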